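\documentclass[aps,amsfonts,amsmath,prd,preprint,nofootinbib]{revtex4}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\M}{{\cal M}}
\newcommand{\Vol}{{\cal V}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Eternal Inflation without Slow Roll}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

The refined swampland conjecture forbids de Sitter (dS) vacua and flat hilltops, the usual sources of eternal inflation. It has been argued that inflating domain walls can take their place. The evidence comes from special solutions for a single field, in a potential with a slow roll region. Here we treat any number of fields, allow arbitrarily large inhomogeneities, and do not require slow roll. For topologically stable walls the outcome is controlled by one energy density $\lambda_*$, determined by the potential and the field space metric. If $\lambda_*=3H_*^2>0$, we prove that an initially expanding toroidal universe with such a wall has a point expanding at a rate of at least $H_*$ on every later Cauchy surface. No symmetry is assumed, and the constant is optimal. For planar walls and for large spherical bubble walls we also prove, with no assumption about singularities, that the spacetime volume is infinite and that the spatial volume grows with it at least as fast as in dS space. These results apply to potentials that have only AdS minima and obey the conjecture at every point, however large its constants may be.

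\end{abstract}

\maketitle

\section{Introduction}

The vacua of string theory are believed to form a large landscape, and eternal inflation is the standard mechanism for realizing them in a single spacetime. In the familiar versions of this scenario the expansion is sustained by a metastable dS vacuum, or by quantum diffusion on a flat part of the potential. Both are called into question by the refined swampland conjecture \cite{Obied,Garg,Ooguri}. It states that wherever the potential $V(\phi)$ is positive,\footnote{We set $8\pi G=1$. The symbol $\nabla$ denotes the gradient in field space and $D$ the gradient on a spatial slice.}
\beq
|\nabla V|\ge cV \qquad {\rm or}\qquad \min V''\le -c'V ,
\label{conj}
\eeq
with positive constants $c,c'$ of order one. This excludes dS vacua. For large enough $c$ and $c'$ it also excludes stochastic inflation \cite{Kinney,Brahma,Rudelius} and topological inflation in the cores of defects \cite{Vilenkin94,Linde94,Lin}.

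Blanco-Pillado, Deng and Vilenkin \cite{BDV} proposed that inflation is eternal nonetheless. A domain wall can inflate along its own surface \cite{Vilenkin83,Ipser,Bonjour}, and it may go on doing so while the regions on both sides collapse. They constructed an $O(4)$ instanton numerically for one single-field potential, and observed that all late Cauchy surfaces of its Lorentzian continuation contain an inflating region. They also argued that new walls nucleate during slow roll on the slopes of the potential. Fanaras and Vilenkin \cite{Fanaras} later showed that wall universes dominate quantum creation when the hilltop is steep.

This leaves several questions open. The slow roll region used in Ref.~\cite{BDV} is itself in tension with (\ref{conj}), as its authors point out. It is not known which potentials support eternal walls, especially when there are many fields. Nor is it known whether a strongly distorted wall can be dragged into the surrounding crunch.

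There is a separate line of work on inflation from very inhomogeneous initial conditions. Barrow and Tipler \cite{Barrow} and Kleban and Senatore \cite{Kleban} showed that, for most spatial topologies, positive energy density prevents a global recollapse. A positive cosmological constant then forces some region to expand at the dS rate \cite{Kleban}. For spacetimes with two-dimensional symmetry orbits, dS-like growth of the volume has been proved for a positive cosmological constant \cite{CHSV} and for potentials bounded below by a positive constant \cite{Wang}. These arguments do not apply to a swampy landscape, where the energy density can be negative in most of space.

In this paper we show that the gradient energy of a wall can replace the positivity of the potential. In Section II we define an energy density $\lambda_*$ that measures whether a wall outweighs the AdS regions around it. We compute it exactly for a family of potentials obeying (\ref{conj}). In Section III we prove, without any symmetry, that $\lambda_*>0$ forces a region of rapid expansion to exist on every Cauchy surface, and that the bound is sharp. In Section IV we turn to planar and spherical walls, where the singularities can be controlled, and prove that the expansion never ends. The analysis is classical throughout.

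\section{Supercritical walls}

\subsection{The critical energy density}

We consider the action
\beq
\int d^4x\sqrt{-g}\left[\frac{1}{2}{}^{(4)}\!R-\frac12 G_{IJ}(\phi)\,\partial_\mu\phi^I\partial^\mu\phi^J-V(\phi)\right].
\label{action}
\eeq
The field space $(\M,G)$ is connected and complete, $V$ is smooth, and $V$ and $|\nabla V|$ are bounded. On a spacelike slice with scalar curvature $R$ and extrinsic curvature $K_{ij}$, the Hamiltonian constraint is
\beq
\frac12R+\frac12\left(K^2-K_{ij}K^{ij}\right)=\rho\ge\frac12|D\phi|^2+V .
\label{ham}
\eeq
The sign is chosen so that $K=3H$ in an FRW universe.

We shall call a locally Lipschitz function $W\ge0$ on $\M$ a {\it superpotential of level} $\lambda$ if, almost everywhere,
\beq
V+3W^2-2|\nabla W|^2\ge\lambda .
\label{level}
\eeq
The continuous function $Q=[(V+3W^2-\lambda)/2]^{1/2}$ then bounds the rate of change of $W$ along any curve. Since $2Q|D\phi|\le\frac12|D\phi|^2+2Q^2$, on any slice we have
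\beq
2|DW|\le 2Q|D\phi|\le\frac12|D\phi|^2+V+3W^2-\lambda .
\label{basic}
\eeq

For $\lambda=0$, Eq.~(\ref{level}) is the condition used by Boucher and Townsend to prove positivity of energy in AdS \cite{Boucher,Townsend}. It has also been used to exclude bounce solutions \cite{Naghdi}. We shall be interested in superpotentials that vanish on a set which the field cannot avoid. We call the zero set $Z$ of $W$ the {\it ridge}, and note that $V\ge\lambda$ on it. The wall is the locus in spacetime where $\phi\in Z$.

The simplest way to make the ridge unavoidable is by topology. We shall say that the landscape is {\it axionic} if $\M$ is compact and carries a smooth angle $\theta:\M\to S^1$ that winds along some closed loop. We then define
\beq
\lambda_*=\sup\left\{\lambda:\ \mbox{some $W$ of level $\lambda$ has a ridge meeting every winding loop}\right\}.
\label{lambdastar}
\eeq
The choice $W=0$ shows that $\lambda_*\ge\min V$, and clearly $\lambda_*\le\max V$. The wall is {\it supercritical} if $\lambda_*>0$, and we then write $\lambda_*=3H_*^2$.

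Any trial function gives a lower bound on $\lambda_*$. Suppose that $V\ge-V_0$ everywhere, and that $V\ge V_b>-V_0$ within a distance $d/2$ of a closed set $Z$ meeting every winding loop. Take $W=s\min\{{\rm dist}(\phi,Z),d/2\}$ with $s^2=4(V_b+V_0)/(3d^2+8)$. Substitution in (\ref{level}) gives
\beq
\lambda_*\ge\frac{3d^2V_b-8V_0}{3d^2+8}.
\label{slab}
\eeq
This holds for any number of fields and does not involve the slope or the curvature of the potential.

\subsection{A swampy example}

Consider one canonical field of period $2\pi f$, with
\beq
V(\phi)=V_1\cos^2(\phi/2f)-V_0 ,\qquad 0<V_0<V_1 .
\label{cos}
\eeq
All its minima are AdS. Where $V>0$ and $\pi f/3\le|\phi|\le\pi f$ we have $|V'|/V\ge|\tan(\phi/2f)|/f\ge1/(\sqrt3f)$. For $|\phi|\le\pi f/3$ we have $V''\le-V_1/4f^2\le-V/4f^2$. The conjecture (\ref{conj}) therefore holds at every point, for any given $c$ and $c'$, once $f$ is small enough.

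The function
\beq
W_0=\left(\frac{2f^2V_1}{1+6f^2}\right)^{1/2}|\sin(\phi/2f)|
\eeq
satisfies (\ref{level}) with equality at the level $\lambda_0=6f^2V_1/(1+6f^2)-V_0$. No higher level is possible. To see this, let $W$ have level $\lambda>\lambda_0$ and vanish at $\phi_1$. By reflection we may take $\phi_1\in[0,\pi f]$. Wherever $W=W_0$ in this interval we have $Q<W_0'$, so $W-W_0$ is strictly decreasing near each of its zeros. It is nonpositive at $\phi_1$, and hence also at $\pi f$. There $V+3W^2\le\lambda_0<\lambda$, which contradicts (\ref{level}). Thus
\beq
\lambda_*=\frac{6f^2V_1}{1+6f^2}-V_0 .
\label{exact}
\eeq

For $f\gg1$ this tends to the height of the hilltop, as one expects for topological inflation. For $f\ll1$ the wall is thin, with tension $\sigma=4f\sqrt{2V_1}$, and $H_*^2\approx(\sigma/4)^2-V_0/3$. This is the known expansion rate of a thin wall between two AdS vacua \cite{Cvetic}. For every $f$, the wall is supercritical when $V_0$ is small enough.

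\section{Walls without symmetry}

\subsection{Expansion rate}

Let the spatial sections be closed, connected and orientable, with $\pi_2=0$. The three-torus is an example, as is any closed orientable hyperbolic manifold with nonzero first Betti number. We say that the universe contains a stable wall if $\theta(\phi)$ winds along some loop in space. This property is the same on all Cauchy surfaces, which we take to be smooth and spacelike.

\begin{theorem}
Let a globally hyperbolic universe of this kind contain a stable supercritical wall. Additional matter of nonnegative energy density is allowed. Then
(a) $\max|K|\ge3H_*$ on every Cauchy surface;
(b) if $K>-3H_*$ on one Cauchy surface $S_0$, then $\max K\ge3H_*$ on every Cauchy surface in the future of $S_0$.
\end{theorem}

The proof uses Gromov's $\mu$-bubbles \cite{Gromov}, which extend the minimal surface method of Schoen and Yau \cite{SY}. They have been applied to initial data sets in, e.g., Refs.~\cite{Lee,Chai}. The new step is to let the scalar field determine the function $\mu$.

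We need the following result \cite{Zhu,Chodosh}. Let the boundary of a compact oriented Riemannian three-manifold be divided into two nonempty unions of components. Let $\mu$ be smooth in the interior and tend to $+\infty$ at the first part and to $-\infty$ at the second. Consider regions $U$ that contain a neighborhood of the first part and avoid a neighborhood of the second. Then the functional ${\rm Area}(\partial U)-\int_U\mu$, with the integral taken relative to a fixed reference region, has a minimizer. Its interior boundary is a smooth closed surface of mean curvature $\mu$. The second variation under a constant normal displacement, combined with the Gauss equation, shows that each component $\Sigma$ of this surface obeys
\beq
\int_\Sigma\left(\frac12R+\frac34\mu^2-|D\mu|\right)\le2\pi\chi(\Sigma),
\label{stab}
\eeq
where $\chi$ is the Euler characteristic.

Suppose that (a) fails on a slice $S$. Then there are $\epsilon>0$ and a superpotential $W$ of level $\lambda$, whose ridge meets every winding loop, such that $K^2/3\le\lambda-3\epsilon$ on $S$. Let $\tilde S$ be the connected infinite cyclic cover of $S$ on which $\theta$ is single valued. Let $z$ be a positive multiple of $\theta$ with $|Dz|\le1$. It is a proper function on $\tilde S$ and runs from $-\infty$ to $+\infty$.

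We first give $W$ a sign. A connected component of the open set $\{W(\phi)>0\}\subset S$ contains no winding loop, so it lifts homeomorphically to $\tilde S$. Choose $\epsilon'>0$ with $6\epsilon'\max W<\epsilon$. Only finitely many components meet the compact set $\{W\ge\epsilon'\}$, and each meets it in a compact set. So $z$ varies by less than some constant $L$ on each lift of one of these compact sets. On each lifted component we set
\beq
w=\pm\max(W-\epsilon',0),
\eeq
with the upper sign if the lifted compact set meets $\{z\le0\}$ and the lower sign otherwise. On the wall we set $w=0$. Then $w$ is Lipschitz, with $w\ge0$ for $z\le0$ and $w\le0$ for $z\ge L$. We also have $|Dw|\le Q|D\phi|$ and $3(W^2-w^2)<\epsilon$, so Eq.~(\ref{basic}) gives
\beq
\frac12|D\phi|^2+V+3w^2-2|Dw|>\lambda-\epsilon .
\label{wineq}
\eeq
The bound $Q|D\phi|$ is continuous. On any compact set we can therefore mollify $w$, keeping (\ref{wineq}) and keeping its signs for $z\le-1$ and $z\ge L+1$.

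Next let $\eta=-(4\epsilon/3)^{1/2}\tan\vartheta(z)$. Here $\vartheta$ is smooth, has slope between $0$ and $(3\epsilon/4)^{1/2}$, vanishes on $[-1,L+1]$, and reaches $\mp\pi/2$ at two regular values $z_\mp$ of $z$. Then $|D\eta|\le\epsilon+\frac34\eta^2$ and $w\eta\ge0$. On the band $z_-<z<z_+$ we take
\beq
\mu=2w+\eta .
\eeq
Equation~(\ref{ham}) implies $R/2\ge\frac12|D\phi|^2+V-K^2/3$, and $\mu^2\ge4w^2+\eta^2$. Hence
\beq
\frac12R+\frac34\mu^2-|D\mu|>(\lambda-\epsilon)-\epsilon-(\lambda-3\epsilon)=\epsilon .
\eeq

Apply (\ref{stab}) in each component of the band that touches both ends. We obtain a closed surface separating $z=-\infty$ from $z=+\infty$, all of whose components are spheres. Since $\pi_2(\tilde S)=0$, each sphere has zero intersection number with a line running from one end of $\tilde S$ to the other. But the total intersection number is $\pm1$. This contradiction proves (a).

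For (b) we use a theorem of Gerhardt \cite{Gerhardt}. Let $S_0$ and $S_1$ be compact Cauchy surfaces, with $S_1$ in the future of $S_0$. Let $\bar K$ be a smooth function on the closed slab between them, with $\bar K\le K$ on $S_0$ and $\bar K\ge K$ on $S_1$. Then the slab contains a smooth spacelike graph over $S_0$ with mean curvature $\bar K$. No energy condition is required. If $K>-3H_*$ on $S_0$ and $K<3H_*$ on $S_1$, we can choose such a function with $|\bar K|<3H_*$ everywhere. The resulting surface violates (a), and this proves (b).

The criterion for eternal inflation used in Ref.~\cite{BDV} is that every late Cauchy surface contains an inflating region. Theorem 1 gives a quantitative form of this property that is independent of the slicing. It rules out a global recollapse. It also rules out any late-time regime in which the expansion rate tends uniformly to zero.

\subsection{Sharpness of the bound}

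We now show that the definition (\ref{lambdastar}) loses nothing.

\begin{theorem}
In an axionic landscape, let $\lambda>\lambda_*$ and $\lambda\ge0$. Then the constraints of the theory (\ref{action}) have a smooth solution on the three-torus, containing a stable wall, with $K=\sqrt{3\lambda}$ everywhere.
\end{theorem}

So $H_*$ cannot be replaced by a larger number in Theorem 1, and for $\lambda_*\le0$ there is no positive bound valid for all initial data.

We take the metric $dz^2+r^2(z)(dy_1^2+dy_2^2)$, a field $\phi(z)$ at rest, and $K^i_{\ j}={\rm diag}(H,H+s,H-s)$ with $3H^2=\lambda$. The momentum constraint holds for any $s(z)$. With $h=r'/r$, the Hamiltonian constraint becomes $s^2=\lambda-2h'-3h^2-\frac12|\phi'|^2-V$. It is thus enough to find a smooth closed path $(\phi(z),h(z))$ along which $\theta$ winds, $\oint h\,dz=0$, and
\beq
2h'+3h^2+\frac12|\phi'|^2+V<\lambda .
\label{allowed}
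\eeq

Call a piecewise smooth path {\it allowed} if it obeys (\ref{allowed}). Allowed paths have three simple properties. The reverse of an allowed path is allowed if we also send $h\to-h$. At fixed $\phi$ we can lower $h$ by any amount, by doing so quickly. Finally, any path in the open set ${\cal A}=\{3h^2+V<\lambda\}$ is allowed if it is traversed slowly. This set is nonempty because $\lambda>\min V$.

Define $W(\phi)$ as the supremum of zero and of all $h$ for which $(\phi,h)$ can be reached from ${\cal A}$ by an allowed path. It is bounded, since $h$ must decrease when $3h^2>\lambda-\min V$. By the definition of ${\cal A}$ it satisfies $3W^2+V\ge\lambda$. Now take a shortest geodesic from $\phi_1$ to $\phi_2$, and a number $q>0$ such that $2q^2>3W^2(\phi_1)+V-\lambda$ along it. Motion along the geodesic with $|\phi'|=2q$ and $h'=-2q^2$ is allowed as long as $0\le h\le W(\phi_1)$. Therefore
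\beq
W(\phi_2)\ge W(\phi_1)-q\,{\rm dist}(\phi_1,\phi_2).
\eeq
It follows that $W$ is Lipschitz with $|\nabla W|\le Q$, so it is a superpotential of level $\lambda$. Since $\lambda>\lambda_*$, there is a winding loop on which $W>0$.

Pass to the cyclic cover of $\M$ on which $\theta$ is single valued. The loop lifts to a path from a point $\phi_0$ to its image $T\phi_0$ under a nontrivial deck transformation $T$. For each component $A$ of the lifted set ${\cal A}$, let $R_A$ be the set of $\phi$ that can be reached from $A$ with some $h>0$. These sets are open and cover the lifted path.

If $R_A$ and $R_B$ share a point $\phi$, there is an allowed path from $A$ to $B$: go to $\phi$, lower $h$ to zero, and follow a reversed path into $B$, which is symmetric under $h\to-h$. By connectedness, a finite chain of such steps leads from a component $A$ with $\phi_0\in R_A$ to its image $TA$. This gives an allowed path from a point of $A$ to its image, which projects to a closed winding path.

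Within ${\cal A}$ we insert two intervals on which $(\phi,h)$ is constant, one with $h>0$ and one with $h<0$. The corners can be smoothed, because (\ref{allowed}) is strict and is convex in the derivatives. Lengthening one of the two intervals then gives $\oint h\,dz=0$. This completes the proof.

A subcritical wall can indeed be lost in the crunch. Take the potential (\ref{cos}) in the limiting case $V_0=V_1$. Then $\lambda_*<0$, and Theorem 2 provides data with $K=0$. For the unit normal $n$ we have $R_{\mu\nu}n^\mu n^\nu=|\dot\phi|^2-V$, which is nonnegative and does not vanish identically. The operator $-D^2+K_{ij}K^{ij}+R_{\mu\nu}n^\mu n^\nu$ thus has a positive lowest eigenvalue, with a positive eigenfunction. Using that eigenfunction as the lapse, we find an earlier slice with $K>K_1$ and a later slice with $K<-K_1$, for some $K_1>0$.

Now raise the potential by a small constant $\epsilon$, and add $(\epsilon/3)^{1/2}g_{ij}$ to $K_{ij}$ so that the constraints still hold. By Cauchy stability the two slices persist. If $3\epsilon<K_1^2$, the Raychaudhuri inequality $dK/d\tau\le\epsilon-K^2/3$ bounds the length of all timelike curves in the future of the later slice. This universe starts out expanding everywhere and ends in a finite time, although it has a stable wall and its potential has dS maxima obeying (\ref{conj}).

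\section{Planar and spherical walls}

\subsection{Volume growth}

Theorem 1 does not say that the evolution lasts forever, since a singularity could in principle cut it short. For planar and spherical walls we can exclude this. We consider the theory (\ref{action}) with no other matter, and write
\beq
ds^2=\Omega^2(-dt^2+dx^2)+r^2d\Sigma_k^2 .
\eeq
Here $d\Sigma_k^2$ is a flat torus for $k=0$ and a unit sphere for $k=1$, and $\Omega$, $r$, $\phi$ depend on $t$ and $x$.\footnote{For $k=0$ this includes Gowdy spacetimes. Their two gravitational wave polarizations enter the equations as extra scalars, which take values in a hyperbolic plane and do not appear in $V$.} We work in the maximal development of smooth data given at $t=0$. We set $u=t-x$ and $v=t+x$, and subscripts denote derivatives. Along a radial light ray with affine parameter $s$, the Einstein equations give
\beq
r_{ss}=-\frac12r|\phi_s|^2\le0 .
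\label{ray}
\eeq

Let $W$ be a superpotential of level $\lambda$. We shall treat two situations.

(A) {\it A stable wall.} The landscape is axionic and the ridge meets every winding loop. The coordinate $x$ is periodic and $\theta$ winds along it. We denote the initial circle by $I$.

(B) {\it A wall between collapsing regions.} The development contains two segments $L_i=\{x=x_i,\ 0\le t\le t_i\}$, with $x_1<x_2$ and $t_i\ge0$, such that:
\begin{itemize}
\item[(i)] every path in $\M$ from $\phi(L_1)$ to $\phi(L_2)$ meets the ridge;
\item[(ii)] $r_x\le\Omega rW$ on $L_1$, and $-r_x\le\Omega rW$ on $L_2$;
\item[(iii)] $r_v\le0$ at the top of $L_1$, and $r_u\le0$ at the top of $L_2$.
\end{itemize}
The last condition says that light rays sent toward the wall from these two points are not expanding. In this case we put $I=[x_1-t_1,x_2+t_2]$. No topological protection is assumed, and we shall see that large bubbles belong to this class.

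By a {\it slice} we mean a graph $t=\psi(x)\ge0$ in the development, with $|\psi'|\le1$. In case (A) it is periodic. In case (B) it is defined on $[x_1,x_2]$ and ends on $L_1$ and $L_2$. Its three-volume and the four-volume below it, per unit area of $d\Sigma_k^2$, are
\beq
\Vol_3[\psi]=\int\Omega r^2\sqrt{1-\psi'^2}\,dx ,\qquad
\Vol_4[\psi]=\int dx\int_0^{\psi}\Omega^2r^2\,dt .
\eeq

\begin{theorem}
In case (A) or (B), let $r_0$ be the minimum of $r$ on $I$. Suppose that $3H^2\equiv\lambda-k/r_0^2>0$, and that $K>-3H$ on $I$. Then for every $\Vol>0$ there are slices with $\Vol_4=\Vol$, and
\beq
\sup_{\Vol_4[\psi]=\Vol}\Vol_3[\psi]\ \ge\ \Vol_3[0]+3H\Vol .
\label{growth}
\eeq
In particular, the four-volume of the development is infinite, the spatial volume is unbounded, and there are future-directed timelike geodesics of arbitrarily great length starting on $I$.
\end{theorem}

The flat slices of dS space with Hubble rate $H$ satisfy $\Vol_3=\Vol_3[0]+3H\Vol_4$ exactly. For any power-law expansion the ratio $\Vol_3/\Vol_4$ tends to zero instead. For a stable planar wall we can let $\lambda\to\lambda_*$, so (\ref{growth}) holds with $H=H_*$ for all initially expanding data.

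The idea of the proof is to maximize $\Vol_3-\kappa\Vol_4$, with $\kappa<3H$, subject to $\Vol_4\le\Vol$. A maximizer with $\Vol_4<\Vol$ would have mean curvature $\kappa$, which the wall forbids. The work lies in keeping the slices away from the singularities.

\subsection{Existence of a maximal slice}

We first locate the regions of small $r$. If $r<r_0$ at a point whose past light rays end on $I$, then $r$ has decreased along both rays. By (\ref{ray}), $r_u<0$ and $r_v<0$ at that point. Thus the region $r<r_0$ is trapped, and $r$ decreases there along every future-directed causal curve. For $\delta<r_0$, it follows that if $r>\delta$ at a point, then $r>\delta$ throughout its past.

Choose $\kappa\in(0,3H)$ with $K>-\kappa$ on $I$, and then $0<\delta<\delta'<r_0$ with
\beq
\frac{\kappa^2}{3}+\frac{k}{\delta^2}<\lambda .
\label{gap}
\eeq
Take $\epsilon>0$ so small that for $|t|\le\epsilon$ the solution exists over $I$, with $r>\delta'$, and the surfaces of constant $t$ have $K>-\kappa$. Define
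\beq
\bar K=b(t)+p(r),\qquad F[\psi]=\Vol_3[\psi]-\int dx\int_0^\psi\bar K\,\Omega^2r^2\,dt .
\eeq
The smooth function $b$ rises monotonically from $-\kappa$ at $t\le0$ to $\kappa$ at $t\ge\epsilon$. The penalty $p\ge0$ is smooth for $r>\delta$, vanishes for $r\ge\delta'$, and equals $(r-\delta)^{-2}$ near $r=\delta$.

We maximize $F$ over slices with $r>\delta$ and $\Vol_4\le\Vol$. In case (B) these obey $\psi(x_i)\le t_i$, and we refer to the tops of $L_i$ as {\it pins}. In case (A), if the development contains a point $(t_1,x_1)$ with $t_1\ge0$, $r_u\le0$ and $r_v\le0$, we choose one such point as a pin and require $\psi(x_1)\le t_1$. The slice $\psi=0$ is always admissible.

The admissible functions $\psi$ are uniformly bounded. This is clear when there is a pin. Suppose that there is none and that they are unbounded. Then the development contains all $t\ge0$, with $r>\delta$ and finite total volume, and any two oppositely moving light rays meet infinitely often.

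If $r_v\le0$ somewhere, then $r$ is nonincreasing along the right-moving ray from that point. A left-moving ray crossing it twice has $r_u\le0$ at the second crossing, by (\ref{ray}). That crossing would be a pin. The same argument applies to $r_u$, so $r_u,r_v>0$ everywhere. Equation~(\ref{ray}) now gives $\int|\phi_s|^2ds<\infty$ on each ray. Since the volume is finite, almost every ray has finite affine length, $\int\Omega^2dv$ or $\int\Omega^2du$. On such a ray $\phi$ travels a finite distance and converges. Take one such ray from each family. Their arcs between consecutive meetings form loops around the $x$ circle, and the images of these loops in $\M$ shrink to a point. This contradicts the winding of $\theta$.

A maximizing sequence therefore has a subsequence converging uniformly to some $\psi$. The past light cones of the points on these slices have $r>\delta$ and uniformly bounded volume. (In case (A) they wrap the circle a bounded number of times. In case (B) their parts outside $[x_1,x_2]$ lie in the past of the pins.) We show in the Appendix that the solution cannot break down under these conditions, so the graph of $\psi$ lies in the development.

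The functional $\Vol_3$ is upper semicontinuous, because $\sqrt{1-\psi'^2}$ is concave in $\psi'$. The penalty term is lower semicontinuous by Fatou's lemma, and the remaining terms are continuous. So $F[\psi]$ is at least the supremum of $F$, and in particular the penalty integral is finite. This forces $r>\delta$ on the graph. Indeed, near a point with $r=\delta$ the penalty is at least a constant times the inverse square of the coordinate distance, and its integral over the past cone diverges. Hence $\psi$ is an admissible maximizer.

\subsection{The wall as an obstruction}

We now suppose that $\Vol_4[\psi]<\Vol$ and derive a contradiction. The first step is to show that the slice is smooth; compare the treatment of the relativistic pendulum by Brezis and Mawhin \cite{Brezis}.

The restriction $\psi\ge0$ can be ignored in small variations. For $-\epsilon\le t\le0$ we have $\partial_t(\Omega r^2)=K\Omega^2r^2>\bar K\Omega^2r^2$, so replacing a competitor by its positive part does not decrease $F$. Next compare $\psi$ with $(1-e)\psi$ for small $e>0$. If the set where $|\psi'|=1$ had positive measure, $F$ would gain a term of order $\sqrt e$ and lose only terms of order $e$. So $|\psi'|<1$ almost everywhere. Put
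\beq
\Pi=\frac{\Omega r^2\psi'}{\sqrt{1-\psi'^2}},\qquad
J=\partial_t(\Omega r^2)\sqrt{1-\psi'^2}-\bar K\Omega^2r^2 .
\eeq
In case (A) we cut the circle at the pin, or anywhere if there is none, and call the resulting interval $[x_1,x_2]$.

Consider variations $\zeta$ that vanish at the endpoints, with $\zeta'$ bounded and supported in the set $|\psi'|\le1-1/n$. Both signs of $\zeta$ are admissible, so $\int(J\zeta-\Pi\zeta')dx=0$. It follows that $\Pi+\int^xJ$ is constant almost everywhere on this set. Letting $n\to\infty$, we find that it is constant almost everywhere on the interval. Since $J$ is bounded, $\Pi$ is Lipschitz. The slice is therefore strictly spacelike, and it is smooth up to the endpoints by the equation $\Pi'+J=0$. This equation says that $K=\bar K$.

A general variation now gives $\delta F=\Pi(x_1)\zeta(x_1)-\Pi(x_2)\zeta(x_2)$. Write $\psi'=\tanh\beta$. An endpoint can always be lowered, and it can be raised unless it is at a pin. In case (B) we conclude that $\beta(x_1)\ge0\ge\beta(x_2)$, with equality at an endpoint below its pin. In case (A) the slice is smooth, except that $\beta$ may jump upward at the pin.

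Let $z$ be the proper distance along the slice, and let
\beq
h=\frac{d\ln r}{dz}=\frac{r_ve^{\beta}-r_ue^{-\beta}}{\Omega r}.
\label{hbeta}
\eeq
In case (B), at $x_1$ we have either $\beta=0$, or $\beta>0$ and $r_v\le0$. Either way $h\le e^{-\beta}r_x/\Omega r\le W$, by (ii). In the same way $h\ge-W$ at $x_2$. In case (A), Eq.~(\ref{hbeta}) shows that $h$ can only jump downward at the pin. Also, $h$ takes both nonpositive and nonnegative values in each period.

The slice contains a point $z_0$ where $W=0$, by (i) or by the winding. In case (A) we unroll the circle. Define
\beq
g=h-W\quad(z\le z_0),\qquad g=h+W\quad(z\ge z_0).
\eeq
In both cases there is a point to the left of $z_0$ with $g\le0$ and a point to the right with $g\ge0$, and $g$ has no upward jumps.

Let $P=2n^\mu\partial_\mu\ln r$ be the expansion rate of the area of the symmetry orbits. The constraint (\ref{ham}) takes the form
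\beq
2\frac{dh}{dz}=\frac{k}{r^2}-3h^2+KP-\frac34P^2-\rho .
\label{hamsym}
\eeq
Combining it with (\ref{basic}), we obtain almost everywhere
\beq
2\frac{dg}{dz}\le\left[\frac{k}{r^2}+KP-\frac34P^2-\lambda\right]+3(W^2-h^2).
\label{gineq}
\eeq
The bracket is negative on the whole slice. Where $r\ge\delta'$ we have $KP-\frac34P^2\le K^2/3\le\kappa^2/3$, and (\ref{gap}) applies. Where $r<\delta'$ we have $K\ge\kappa>0$, while $P<0$ because the region is trapped, so (\ref{gap}) applies again. The last term in (\ref{gineq}) vanishes when $g=0$. Thus $g$ is strictly decreasing near each of its zeros, and once it is nonpositive it is negative at all points further to the right. This is the desired contradiction.

We conclude that $\Vol_4[\psi]=\Vol$. The inequality $F[\psi]\ge F[0]$ then gives
\beq
\Vol_3[\psi]\ge\Vol_3[0]+\kappa\Vol-2\kappa\Vol_4[\epsilon],
\eeq
where $\Vol_4[\epsilon]$ is the volume of the layer $0\le t\le\epsilon$. Letting $\epsilon\to0$ and then $\kappa\to3H$, we obtain (\ref{growth}).

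Finally, every point below a slice is reached by a maximizing geodesic normal to the initial surface and starting on $I$. Since $R_{\mu\nu}n^\mu n^\nu\ge-\sup V$, the Raychaudhuri equation bounds the expansion of these geodesics from above. If their lengths were bounded, the four-volume would be finite. This completes the proof of Theorem 3.

\subsection{Bubble walls}

We now apply the theorem to a spherical bubble in the potential (\ref{cos}), with $\phi$ ranging over the real line, $W=W_0$ and $\lambda=\lambda_*>0$. Choose values $-\pi f<\phi_{in}<0<\phi_{out}<\pi f$ on opposite slopes of the barrier, at both of which $0<V<\lambda_*$. On a flat initial slice, $r=x$, let the field be at rest. Let it equal $\phi_{in}$ for $r\le R_b$ and $\phi_{out}$ at large $r$. In between it may have any smooth profile with $\rho>0$.

The constraints are solved by $P=2{\cal H}$ and $K^r_{\ r}=(r{\cal H})'$, where
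\beq
{\cal H}^2=\frac{1}{r^3}\int_0^r\rho\,\tilde r^2d\tilde r ,\qquad {\cal H}>0 .
\eeq
Then $K=(\rho+3{\cal H}^2)/2{\cal H}$ is positive everywhere.

The interior evolves as a flat FRW universe, with $\Omega=a(t)$ and $r=a(t)x$. Its energy density decreases while it expands, so $V\le V(\phi_{in})<\lambda_*$. The field therefore stays on its side of the ridge, with $3W^2\ge\lambda_*-V$ bounded away from zero.

The expansion cannot last forever. If it did, the Friedmann equation $\dot{\cal H}=-\dot\phi^2/2$, written in proper time, would make $\dot\phi^2$ integrable. The derivatives of $\dot\phi$ are bounded, so $\dot\phi$ and $\ddot\phi$ would tend to zero. The field would then approach a critical point with $0\le V<\lambda_*$, and there is no such point.

So we can choose $t_1$ just after the turnaround, with $a_t(t_1)<0$ and $V<\lambda_*$ up to that time. On $L_1$, conditions (ii) and (iii) read
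\beq
\frac{1}{a(t)x_1}\le W ,\qquad a_t(t_1)\,x_1+a(t_1)\le0 .
\eeq
Both hold for large $x_1$, and so does $\lambda_*r_0^2>1$, with $r_0=x_1-t_1$. We fix such an $x_1$ and put $R_c=x_1+t_1$. If $R_b>R_c$, the segment $L_1$ lies in the exact FRW region.

Far outside the bubble, ${\cal H}^2=V(\phi_{out})/3+{\cal O}(r^{-3})$. After $r$ is rescaled by $x_2$, the data near $x_2$ tend to planar FRW data as $x_2\to\infty$. That solution also turns around, with the field on the other side of the ridge. It satisfies (ii) and (iii) strictly, so by Cauchy stability they hold for large $x_2$. Condition (i) then holds as well.

Thus {\it every bubble of this kind with $R_b>R_c$ inflates eternally in the sense of Theorem 3}. The radius $R_c$ depends only on the potential and on $\phi_{in}$, and not on the profile of the wall. The regions on both sides turn around and contract, and the infinite volume is produced between them. This is the picture proposed in Ref.~\cite{BDV} for a wall between two AdS regions. Here it is obtained in a potential that obeys (\ref{conj}) everywhere.

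\section{Conclusions}

We have shown that the refined swampland conjecture does not prevent eternal inflation, however large its constants are taken to be. The conjecture restricts the slope and the curvature of the potential. The fate of a wall depends on a different quantity, $\lambda_*$, which compares the barrier with the depth of the neighboring vacua. The potentials (\ref{cos}) obey the conjecture and realize both signs of $\lambda_*$.

In the first part of the paper we considered stable walls with no symmetry. We found that $\lambda_*>0$ is necessary and sufficient for a positive lower bound on the maximal expansion rate that holds for all initial data, and that the best bound is $H_*$. In the second part we proved that planar walls and large spherical bubble walls generate an infinite spacetime volume, and that the spatial volume obeys the dS growth law as a lower bound. Neither part uses slow roll, a thin wall approximation, or closeness to a known solution.

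Some questions remain open. Without symmetry we have not excluded singularities that end the evolution while some region is still expanding, and our argument does not cover nonspherical distortions of a spherical bubble. The bound (\ref{growth}) measures time by four-volume. We have not shown that the geometry approaches that of the exact inflating wall solution. Finally, the nucleation of walls, their quantum decay, and the population of other parts of the landscape lie outside a classical treatment.

\appendix

\section{Continuation of the solution}

Here we prove the statement used in Subsec.~IV B. Consider points of the development whose past light cones are triangles $\Delta$ in the $(t,x)$ plane, with bases in a fixed compact interval of the initial surface. Suppose that $r\ge\delta>0$ on these triangles and that their four-volumes are uniformly bounded. Then every limit of such points belongs to the development. Extension principles of this type were established by Dafermos \cite{Dafermos} and Kommemi \cite{Kommemi}. We give a direct proof that allows for a curved field space.

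The evolution equations are
\begin{align}
(r^2)_{uv}&=\frac12\Omega^2(Vr^2-k),\label{e1}\\
(\ln\Omega)_{uv}&=\frac{k\Omega^2}{4r^2}+\frac{r_ur_v}{r^2}-\frac12\,\phi_u\cdot\phi_v ,\label{e2}\\
{\cal D}_u(r\phi_v)&=-r_v\phi_u-\frac14\Omega^2r\,\nabla V ,\label{e3}
\end{align}
together with (\ref{e3}) with $u$ and $v$ interchanged. Here ${\cal D}$ is the covariant derivative in field space. Below, $C$ denotes constants that depend only on the initial data, on $\delta$, on the volume bound, and on the bounds for $V$ and $|\nabla V|$. All suprema are taken within $\Delta$.

The right-hand side of (\ref{e1}) is bounded by $C\Omega^2r^2$, whose integral over $\Delta$ is bounded. Integrating along light rays, we find that
\beq
A(u)=\sup_v\frac{|r_u|}{r},\qquad B(v)=\sup_u\frac{|r_v|}{r}
\eeq
satisfy $\int A\,du+\int B\,dv\le C$. In particular $r\le C$.

By (\ref{e3}), the quantities $X=r|\phi_u|$ and $Y=r|\phi_v|$ obey
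\beq
X_v\le AY+C\Omega^2r^2,\qquad Y_u\le BX+C\Omega^2r^2 .
\label{XY}
\eeq
The weight $\omega=\exp\left(-2\int^uA-2\int^vB\right)$ is bounded above and below by positive constants, and
\beq
(\omega X)_v+(\omega Y)_u\le-\omega(BX+AY)+C\Omega^2r^2 .
\eeq
We integrate this over $\Delta$. The boundary terms on the null sides are nonnegative, so $\iint(BX+AY)\,du\,dv\le C$. Returning to (\ref{XY}), we obtain
\beq
\int\sup_vX\,du+\int\sup_uY\,dv\le C .
\eeq
The integrals of $|\phi_u||\phi_v|$ and $|r_ur_v|/r^2$ over $\Delta$ are bounded by products of these one-dimensional integrals. The first term in (\ref{e2}) is bounded by $C\Omega^2r^2$. Integrating (\ref{e2}) over past triangles then gives $|\ln\Omega|\le C$.

Now (\ref{e1}) bounds $A$ and $B$ pointwise. Gronwall's inequality applied to (\ref{XY}) bounds $X$ and $Y$, and (\ref{e2}) bounds the first derivatives of $\ln\Omega$. Since $\M$ is complete, $\phi$ stays in a compact set. Thus $\ln r$, $\ln\Omega$ and $\phi$ are uniformly bounded in $C^1$.

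Equations (\ref{e1})--(\ref{e3}) form a semilinear hyperbolic system. Differentiating them gives linear equations for the derivatives of each higher order, which are therefore bounded as well. The solution extends smoothly to the closed past triangle of any limit point, and by local existence to a neighborhood of that triangle. The constraints propagate, so by maximality the limit point belongs to the development.

\end{document}
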